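\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{namedthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ain}{\mathrm{A}_{\infty}}
\newcommand{\aCat}{\mathrm{A}_{\infty}\mathrm{Cat}}
\newcommand{\DgCat}{\mathrm{DGCat}}
\newcommand{\QCat}{Q\mathrm{Cat}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\bt}{\boxtimes}

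\title[A strict tensor product of $\Ain$-categories]{The tensor product of $\Ain$-categories\\ can be made associative, but not unital}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which axioms of a monoidal category the tensor product of $\Ain$-categories can satisfy without passing to homotopy classes of functors. Over any commutative ring, we construct a model of the tensor product of unital, or non unital, $\Ain$-categories which is strictly functorial in $\Ain$-functors and has an invertible natural associator satisfying the pentagon identity. We also prove that no functorial model has a unit. In fact, the unit of an arbitrary monoidal structure on strictly unital, unital or cohomologically unital $\Ain$-categories is acyclic. Both results hold for $\Ain$-algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

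\section{Introduction}

Let $R$ be a commutative ring. The tensor product of DG-categories over $R$ is a monoidal structure, which means three things.
\begin{itemize}
\item[M1.] It is a functor. In particular $(F\otimes G)\cdot(F'\otimes G')=(F\cdot F')\otimes(G\cdot G')$.
\item[M2.] There is a natural isomorphism $(A\otimes B)\otimes C\cong A\otimes(B\otimes C)$ satisfying the pentagon identity.
\item[M3.] There are natural isomorphisms $A\otimes R\cong A\cong R\otimes A$, compatible with M2.
\end{itemize}
This paper is about the same three properties for $\Ain$-categories and $\Ain$-functors.

We begin with the history of the problem. After the first computations of Gaberdiel and Zwiebach \cite{GZ}, an $\Ain$-structure on the tensor product of the underlying complexes was found by Saneblidze--Umble \cite{SU} and Markl--Shnider \cite{MS}. It comes from a diagonal of the associahedra. Markl and Shnider proved that no such diagonal is coassociative. They asked whether some diagonal nevertheless makes $\Ain$-algebras and $\Ain$-morphisms into a monoidal category \cite[\S2]{MS}. Laplante-Anfossi and Mazuir \cite{LAM} showed that M1 fails for every diagonal of the multiplihedra. In the positive direction, Ornaghi \cite{Orn} obtained a symmetric monoidal category after identifying homotopic $\Ain$-functors.

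The two negative results concern universal formulas on the tensor product of the underlying complexes. They say nothing about larger models, such as those in \cite[\S5.2]{KS} and \cite{Amo}. For example, let $U$ be the bar-cobar construction. Then $U\A\otimes U\B$ satisfies M1. The difficulty moves to M2, because $U(U\A\otimes U\B)\otimes U\C$ and $U\A\otimes U(U\B\otimes U\C)$ are built in different ways. So one is left with the question whether \emph{any} model of the tensor product is a monoidal structure on the category of $\Ain$-categories itself. We show that M1 and M2 can hold together, and that M1 and M3 cannot.

\subsection{Statement of the results}

We write $\aCat^{\star}$ for the category of non unital ($\star=nu$), cohomologically unital ($cu$), unital ($u$) or strictly unital ($su$) $\Ain$-categories and $\Ain$-functors. A \emph{homotopy isomorphism} is an $\Ain$-functor which is bijective on objects and a homotopy equivalence on each complex of morphisms.

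\begin{namedthm}[\ref{main}]
Let $\star\in\{nu,u\}$. There are a functor
$$\bt:\aCat^{\star}\times\aCat^{\star}\to\aCat^{\star},$$
a natural homotopy isomorphism $\A\bt\B\to U\A\otimes U\B$, and a natural isomorphism
$$(\A\bt\B)\bt\C\cong\A\bt(\B\bt\C)$$
which satisfies the pentagon identity.
\end{namedthm}

Thus $\A\bt\B$ is a model of the tensor product of \cite{Orn}, and of the usual one if $\A$ and $\B$ are DG-categories. We also connect $\bt$ with the DG tensor product by a zigzag of strong monoidal functors, so the associator is a strict form of the usual one. Both the associator and the functors $\F\bt\G$ turn out to be strict $\Ain$-functors.

The construction is $\A\bt\B=\Phi\A\otimes\Phi\B$, where $\Phi$ is the bar-cobar construction over a large model $Q$ of the associative operad. The operad $Q$ has a coassociative diagonal without a counit. We choose it so that every tensor product $\Phi\A\otimes\Phi\B$ is \emph{isomorphic to its own bar-cobar construction}, by an isomorphism which for three factors does not depend on the brackets (Theorem \ref{theta}).

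The second result assumes nothing about associativity or about the shape of the product. It does not even assume that the unit constraints are invertible.

\begin{namedthm}[\ref{nounit}]
Let $\star\in\{nu,cu,u,su\}$, let $\bt:\aCat^{\star}\times\aCat^{\star}\to\aCat^{\star}$ be any functor, and let $\I\in\aCat^{\star}$. Suppose that there are natural transformations
$$\rho_{\A}:\A\bt\I\to\A,\qquad \lambda_{\A}:\I\bt\A\to\A,\qquad\text{with }\rho_{\I}=\lambda_{\I},$$
which are quasi-isomorphisms on all complexes of morphisms. Then every composite of four morphisms in the cohomology category $H(\I\bt\I)$ is zero.
\end{namedthm}

Consequently, if $R\neq0$, \emph{no monoidal structure on $\aCat^{\star}$ induces the tensor product on the homotopy category} (Corollary \ref{nomonoidal}). A weak unit, like that of the $\mathbb{L}$-spectra of \cite{EKMM}, is excluded as well.

Both theorems hold for $\Ain$-algebras. We do not know whether the first one holds for $\star=su$, or whether a symmetry can be added to it.

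\subsection*{Recent related works}

Monoidal structures are available after a change of setting: a multicategory in \cite{BLM}, a larger category of coalgebras in \cite{HL}, a quotient category in \cite{Orn}. Our second theorem shows that some change is necessary. It is a monoidal counterpart of the fact that $\aCat^{su}$ lacks the limits required of a model category \cite[\S1.5]{COS}. Shoikhet's twisted tensor product \cite{Sho} is another enlargement of the DG tensor product, but its associator is not invertible.

Our construction borrows three ideas. The first is that a non minimal resolution of the associative operad can have a coassociative diagonal, as the Boardman--Vogt construction does \cite{BV,MS}. The second is that products of free objects are sometimes free, as in \cite{AM}. The third is the Eilenberg swindle.

\section{Background}

Our linear categories are small and $\mathbb{Z}$-graded, and differentials have degree $1$. We make no boundedness or flatness assumption. We use the Koszul rule, and write $\pm$ for signs whose value plays no role. Composable morphisms are written from left to right.

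\subsection{Quivers and $\Ain$-categories}

For a graded quiver $M$ and a sequence $E=(E(n))_n$ of graded modules, set
$$M^{(n)}(x,y):=\bigoplus_{x_1,\dots,x_{n-1}}M(x,x_1)\otimes\dots\otimes M(x_{n-1},y),\qquad E\circ M:=\bigoplus_n E(n)\otimes M^{(n)}.$$
We call $n$ the \emph{arity}. The quiver $M\otimes N$ has objects $\Ob(M)\times\Ob(N)$, and we identify $(M\otimes N)^{(n)}$ with $M^{(n)}\otimes N^{(n)}$.

The bar construction of an $\Ain$-category is $B\A=\bigoplus_{n\ge1}\A[1]^{(n)}$. It is spanned by words $[z_1|\dots|z_n]$, and its differential $b$ has components $b^n=\pm m^n$. An $\Ain$-functor $f:\A\to\B$ is a map of DG cocategories $\hat f:B\A\to B\B$. We also write $f$ for its projection $\pr\,\hat f:B\A\to\B[1]$, and $f^n$ for the components. It is \emph{strict} if $f^n=0$ for $n\ge2$.

We call $\A$ \emph{cohomologically unital} if the graded category $H(\A)$ has identities. It is \emph{unital} \cite{Lyu} if, moreover, left and right multiplication by cocycles representing them are homotopic to the identity. In both cases functors must preserve the identities of $H(\A)$. A \emph{strict unit} is a unit for $m^2$ on which all the other $m^n$ vanish. Strictly unital functors preserve strict units, and their higher components vanish on words containing one.

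We denote by $U\A=\Omega B\A$ the non unital bar-cobar construction. The natural $\Ain$-functor $\A\to U\A$ is a homotopy isomorphism \cite[Theorem 4.1]{Orn} (see also \cite{COS2}). Hence so is the counit $U\A\to\A$ when $\A$ is a DG-category.

\subsection{Operads}

Operads are non symmetric, with $P(0)=0$ and $P(1)=R$. Their tensor product is taken arity by arity, and its unit is the associative operad $\As$. A \emph{$P$-category} is a DG-quiver $M$ with an action $\mu:P\circ M\to M$. A \emph{$P$-functor} is a map of DG-quivers commuting with $\mu$. The tensor product of a $P$-category and a $P'$-category is a $(P\otimes P')$-category.

\subsection{Contractible complexes}

Let $C=Ra\oplus Ra'$ be the complex with $\deg a=-1$ and $da=a'$.

\begin{lem}\label{split}\
\begin{itemize}
\item[1.] A contractible subcomplex $K\subset X$ with a graded retraction is a direct summand of $X$.
\item[2.] Up to isomorphism, $C\otimes X$ depends only on the graded module underlying $X$.
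\item[3.] Suppose that a chain map preserves two exhaustive increasing filtrations, indexed by $\mathbb{N}$ and split as filtrations of graded modules. If it is a homotopy equivalence on the successive quotients, then it is a homotopy equivalence.
\end{itemize}
\end{lem}

\begin{proof}
If $h$ contracts $K$ and $\varrho$ is a graded retraction, then $dh\varrho+h\varrho d$ is a chain retraction. Item 2 follows from $C\otimes X=(a\otimes X)\oplus d(a\otimes X)$. In item 3 the cone has a filtration with contractible quotients. By item 1 and induction, it is their direct sum.
\end{proof}

\section{Main Construction}

In this section we define the operad $Q$ and a class of $Q$-categories whose tensor products are naturally free as graded $Q$-categories.

\subsection{The operads $Q\subset\hat Q$}

The next lemma is proved in the Appendix.

\begin{lem}\label{W}
There is a DG operad $W$, free as a graded operad on finitely generated free graded modules $F(n)$, $n\ge2$, with the following structure.
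\begin{itemize}
\item[1.] A map $\varepsilon:W\to\As$ which is a homotopy equivalence in each arity.
\item[2.] A coassociative map $\Delta:W\to W\otimes W$ with counit $\varepsilon$.
\item[3.] Cocycles $c_n\in F(n)$ and linear forms $\chi:F(n)\to R$, of degree $0$, with $\chi(c_n)=\varepsilon(c_n)=1$ and
$$\Delta w-c_n\otimes w\in F(n)\otimes\Dec(n)\qquad\text{for }w\in F(n).$$
Here $\Dec(n)\subset W(n)$ is spanned by the trees with at least two vertices.
\end{itemize}
\end{lem}

Let $J$ be the direct sum of countably many copies of each shift of $C$. Let $o$ be a cocycle of degree $0$, and put
$$V_0:=Ro\oplus C,\qquad V:=V_0\oplus J,\qquad D:=V\otimes V_0+V_0\otimes V.$$
Thus $V\otimes V=D\oplus(J\otimes J)$. For $n\ge1$ put $V_n:=V^{\otimes(n-1)}$, and think of the factors as labels on the gaps between $n$ inputs. Insertion of labels makes $(V_n)_n$ an operad whose partial compositions are isomorphisms. The same holds for $(D^{\otimes(n-1)})_n$. We define
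$$\hat Q(n):=W(n)\otimes V_n\otimes V_n\cong W(n)\otimes(V\otimes V)^{\otimes(n-1)},\qquad Q(n):=W(n)\otimes D^{\otimes(n-1)}.$$
Since the compositions of labels are isomorphisms, $\hat Q$ and $Q$ are free graded operads on
$$\hat E(n):=F(n)\otimes V_n\otimes V_n\qquad\text{and}\qquad E(n):=F(n)\otimes D^{\otimes(n-1)}.$$
A complement of $E(n)$ in $\hat E(n)$ is spanned by the tensors with some gap labelled in $J\otimes J$.

Put $o_n:=o^{\otimes(n-1)}$ and $v_n:=(o+a')^{\otimes(n-1)}$. Writing $\Delta w=\sum w'\otimes w''$, we define
\begin{align}\label{diag}
\Delta:\hat Q\to Q\otimes Q,\qquad \Delta(w\otimes x\otimes y):=\sum\pm(w'\otimes x\otimes v_n)\otimes(w''\otimes v_n\otimes y).
\end{align}
This is a map of DG operads, because the $v_n$ define a map from $\As$ to $(V_n)_n$. It is coassociative: both iterates send $w\otimes x\otimes y$ to
$$\sum\pm(w'\otimes x\otimes v_n)\otimes(w''\otimes v_n\otimes v_n)\otimes(w'''\otimes v_n\otimes y).$$
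So $Q$-categories and $Q$-functors form a monoidal category without unit, which we denote by $(\QCat,\otimes)$.

Let $\varepsilon:Q\to\As$ be the product of $\varepsilon:W\to\As$ with the coefficient of $o_n\otimes o_n$. It is a homotopy equivalence in each arity, and $(\varepsilon\otimes\varepsilon)\Delta=\varepsilon$ on $Q$.

For $n\ge2$, put $a_n:=a\otimes o_{n-1}$ and $a'_n:=a'\otimes o_{n-1}$. We have a decomposition of complexes
$$V_n=Ra_n\oplus Ra'_n\oplus V_n^{\circ},$$
where $V_n^{\circ}$ is spanned by the other monomials. For $x\in V_n$, let $x^{\circ}$ be its component in $V_n^{\circ}$ and let $s(x)$ be its coefficient of $a'_n$. Note that $s(v_n)=1$. We set $G(n):=V_n^{\circ}\oplus(F(n)\otimes V_n)$ and define
\begin{align*}
\tau&:\hat E(n)\to G(n),&\tau(w\otimes x\otimes y)&:=\big(\chi(w)s(y)\,x^{\circ},\ s(x)\,w\otimes y\big),\\
\gamma&:G(n)\to E(n),&\gamma(x,\ w\otimes y)&:=(-1)^{\deg x}c_n\otimes x\otimes a_n+(-1)^{\deg w}w\otimes a_n\otimes y.
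\end{align*}
The map $\tau$ kills $c_n\otimes V_n^{\circ}\otimes a_n$ and $F(n)\otimes a_n\otimes V_n$. It sends $c_n\otimes x\otimes a'_n$ to $(x,0)$ for $x\in V_n^{\circ}$, and $w\otimes a'_n\otimes y$ to $(0,w\otimes y)$. Therefore, if $d_E$ is the differential of $Q$ modulo decomposable operations,
\begin{align}\label{taugamma}
\tau\gamma=0,\qquad \tau d_E\gamma=1.
\end{align}

\subsection{$Q$-categories with cuts}

A \emph{weight filtration} of a quiver $M$ is an exhaustive filtration $0=M_0\subset M_1\subset\cdots$ by graded subquivers. We filter $M^{(n)}$ and $E\circ M$ by the sum of the weights.

\begin{defn}
An object of the category $\mathsf{C}$ is a $Q$-category $M$ with a degree $0$ map, the \emph{cut},
$$k:M\to G\circ M,\qquad\text{such that}\qquad k\mu=\tau\otimes1\ \text{ on }E\circ M.$$
We require that some weight filtration of $M$ be preserved by $d$, $\mu$ and $k$. Morphisms are $Q$-functors commuting with $k$.

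An object of the category $\mathsf{S}$ is an object $M$ of $\mathsf{C}$, together with an extension of $\mu$ to an action of the DG operad $\hat Q$ and a graded left inverse $t$ of $\mu:\hat E\circ M\to M$. We require that some weight filtration be preserved by all these maps. Morphisms are $\hat Q$-functors commuting with $k$ and $t$.
\end{defn}

The maps $k$ and $t$ need not commute with $d$. The filtration is not part of the structure, and morphisms need not preserve it.

Let $M\in\mathsf{C}$. The root of a decomposable operation of arity $n$ has arity less than $n$. So, by \eqref{taugamma}, the endomorphism $kd\mu\gamma$ of $G\circ M$ is the identity plus a map which lowers the arity. It is therefore invertible, and we can set
$$\gamma_M:=\gamma\,(kd\mu\gamma)^{-1}:G\circ M\to E\circ M,\qquad \Gamma:=\mu\gamma_Mk:M\to M.$$
The map $\Gamma$ has degree $-1$ and satisfies
\begin{align}\label{Gamma}
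k\Gamma=0,\qquad kd\Gamma=k,\qquad \Gamma(M)\subset\mu(E\circ M).
\end{align}

\begin{thm}\label{product}
The tensor product of $Q$-categories lifts to a functor $\otimes:\mathsf{C}\times\mathsf{C}\to\mathsf{S}$, in such a way that the usual associator $(L\otimes M)\otimes N\cong L\otimes(M\otimes N)$ is an isomorphism in $\mathsf{S}$.
\end{thm}

\begin{proof}
Let $M,N\in\mathsf{C}$. The operad $\hat Q$ acts on $M\otimes N$ through \eqref{diag}. Write the arity $n$ component of a cut as a pair
$$l_n:M\to V_n^{\circ}\otimes M^{(n)},\qquad r_n:M\to F(n)\otimes V_n\otimes M^{(n)},$$
and put $u_n:=(\chi\otimes s\otimes1)r_n:M\to M^{(n)}$. We define the cut of $M\otimes N$ by
\begin{align}\label{rule}
l_n:=l_n\otimes u_n,\qquad r_n:=u_n\otimes r_n.
\end{align}
Then the map $u_n$ of $M\otimes N$ is $u_n\otimes u_n$.

Take $e=w\otimes x\otimes y\in\hat E(n)$, $z\in M^{(n)}$ and $z'\in N^{(n)}$. By Lemma \ref{W}.3,
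$$\mu(e\otimes z\otimes z')=\pm(c_n\otimes x\otimes v_n)(z)\otimes(w\otimes v_n\otimes y)(z')+\cdots.$$
In each omitted term the first factor lies in $\mu(E(n)\otimes M^{(n)})$, and the second in $\sum_{j<n}\mu(E(j)\otimes N^{(j)})$. Such a term is killed by any tensor product of two components of the same arity. On the displayed term only arity $n$ contributes. Hence, up to reordering the factors, the maps $l_n\otimes u_n$, $u_n\otimes r_n$ and $l_n\otimes r_n$ send $\mu(e\otimes z\otimes z')$ to the product of $z\otimes z'$ with, respectively,
$$\chi(w)s(y)\,x^{\circ},\qquad s(x)\,w\otimes y,\qquad w\otimes x^{\circ}\otimes y.$$
The first two formulas say that $k\mu=\tau\otimes1$. Filtering $M\otimes N$ by the weight of the first factor, we get $M\otimes N\in\mathsf{C}$.

Inserting $a'_n$ as the middle factor, define
$$t_0:=\sum_n\big(l_n\otimes r_n+a'_n\otimes(u_n\otimes r_n)\big):M\otimes N\to\hat E\circ(M\otimes N).$$
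By the last two formulas, $t_0\mu$ is the projection which replaces $x$ by $x^{\circ}+s(x)a'_n$. Its kernel is given by the summands $F(n)\otimes a_n\otimes V_n$, so it lies in the image of $\gamma$. Put
$$t:=t_0+\gamma_{M\otimes N}\,kd\,(1-\mu t_0).$$
If $\xi$ is in the image of the projection, then $(1-\mu t_0)\mu\xi=0$ and $t\mu\xi=\xi$. If $\xi=\gamma\xi'$ is in its kernel, then $t\mu\xi=\gamma_{M\otimes N}kd\mu\gamma\xi'=\xi$. So $t$ is a left inverse of $\mu$. It preserves the filtration, hence $M\otimes N\in\mathsf{S}$. All the formulas commute with morphisms of $\mathsf{C}$.

On a product of three factors, both bracketings give the same action of $\hat Q$, by coassociativity. By \eqref{rule}, both give the cut $(l_n\otimes u_n\otimes u_n,\ u_n\otimes u_n\otimes r_n)$. In both, the remaining ingredient of $t_0$ is $l_n\otimes u_n\otimes r_n$. So they give the same $t$.
\end{proof}

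\section{Tensor product of $\Ain$-categories and $\Ain$-functors}

\subsection{Definition of $\bt$}

We choose elements $m^n\in Q(n)$ of degree $2-n$ which satisfy the $\Ain$-relations, starting with $m^2:=c_2\otimes v_2\otimes v_2$. They exist by induction: the required value of $dm^n$ is a cocycle killed by the quasi-isomorphism $\varepsilon$. Note that $\Delta m^2=m^2\otimes m^2$. In this way a $Q$-category $M$ becomes an $\Ain$-category $\Psi M$, and a $Q$-functor becomes a strict $\Ain$-functor.

The functor $\Psi:\QCat\to\aCat^{nu}$ has a left adjoint, the cobar construction over $Q$ (see \cite[\S11.2--11.3]{LV}):
$$\Phi\A:=Q\circ(B\A[-1]).$$
The differential of a generator $y\in B\A[-1]$ is $d_By+\delta y$. Here $d_B$ is the shifted bar differential, and $\delta y=\sum\pm m^j\otimes y_1\otimes\dots\otimes y_j$, summed over the splittings of the word $y$ into $j\ge2$ pieces. On $\Ain$-functors $\Phi f=Q\circ\hat f$, so $\Phi$ is faithful.

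As a graded quiver, $\Phi\A=B\A[-1]\oplus(E\circ\Phi\A)$. We define a cut to be zero on the first summand and $\tau\otimes1$ on the second. The total number of letters from $\A$ gives a weight filtration. Thus $\Phi$ is a functor $\aCat^{nu}\to\mathsf{C}$.

\begin{defn}
We set $\A\bt\B:=\Psi(\Phi\A\otimes\Phi\B)$ and $\F\bt\G:=\Psi(\Phi\F\otimes\Phi\G)$.
\end{defn}

This is clearly a functor. The associator will come from the following result.

\begin{thm}\label{theta}
For $M\in\mathsf{S}$ there is an isomorphism $\theta_M:\Phi\Psi M\to M$ in $\mathsf{C}$, which is the identity on objects and commutes with the morphisms of $\mathsf{S}$.
\end{thm}

\subsection{Proof of Theorem \ref{theta}}

In this proof, a construction on $M\in\mathsf{S}$ is called \emph{natural} if it commutes with the morphisms of $\mathsf{S}$ and respects every weight filtration preserved by the structure maps of $M$. Direct sums, the powers $(-)^{(n)}$, tensor products with fixed complexes and images of natural idempotents preserve naturality. So do the formulas in the proofs of Lemma \ref{split}.1 and \ref{split}.2.

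Let $Y$ be the quotient of $M$ by the subcomplex $\mu(E\circ M)$ of \emph{decomposables}. The map $t$, followed by the projection $\hat E\to E$, is a left inverse of $\mu:E\circ M\to M$. We identify $Y$, as a graded quiver, with the kernel of this left inverse. Thus $M=Y\oplus(E\circ M)$. Iterating this decomposition shows that $Q\circ Y\to M$ is injective. By induction on the weight, it is surjective on each step of the filtration. Hence
\begin{align}\label{free}
M\cong Q\circ Y
\end{align}
naturally, as graded $Q$-categories. We call the factors in $Y$ \emph{leaves}. An element of weight at most $j$ has at most $j$ leaves. So we have the following principle:
\begin{itemize}
\item[$(*)$] if a natural map $\nu$ raises the number of leaves, then $1+\nu$ has the natural inverse $\sum_i(-\nu)^i$.
\end{itemize}

Put $Y':=B\Psi M[-1]$, so that $\Phi\Psi M=Q\circ Y'$. The counit $p:\Phi\Psi M\to M$ sends $[z]$ to $z$ and kills longer words. Modulo decomposables it gives a chain map $\pi:Y'\to Y$. We first deform $\pi$ into an isomorphism.

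\begin{lem}\label{linear}
The map $\pi$ is naturally homotopic to a natural isomorphism of DG-quivers $\theta_1:Y'\to Y$, with natural inverse.
\end{lem}

\begin{proof}
Let $K:=\ker\pi$. We claim that $K$ is naturally contractible. By \eqref{free},
$$K=\bigoplus_{j\ge2}Z(j)\otimes Y^{(j)},\qquad Z(j):=\bigoplus_{n\ge1}\ \bigoplus_{i_1+\dots+i_n=j}Q(i_1)\otimes\dots\otimes Q(i_n)[n-1].$$
The differential is $d^0+d^+$, where $d^+$ raises the number of leaves, and $d^0$ comes from the differential of $Y$ and the bar differential of $Z(j)$. The map $\varepsilon$ sends $Z(j)$ to the same complex formed with $\As$. This is a homotopy equivalence by Lemma \ref{split}.3, filtering by $n$. Up to a shift, the target is the part with $j$ letters of the bar construction of a free non unital algebra on one generator. It is contractible for $j\ge2$. Fix contractions of the $Z(j)$, and let $h^0$ be the resulting contraction of $(K,d^0)$. By $(*)$, the chain map $dh^0+h^0d$ is invertible. Then $h^0(dh^0+h^0d)^{-1}$ contracts $K$, as claimed. By Lemma \ref{split}.1, we have $Y'\cong Y\oplus K$, and $\pi$ becomes the projection.

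Next consider the contractible DG-quiver
$$L:=(J\otimes J)\otimes\bigoplus_{n\ge2}M^{(n)}.$$
The operations in $c_n\otimes(J\otimes o_{n-1})\otimes(J\otimes o_{n-1})$ form a subcomplex of $\hat Q(n)$, so they give a chain map $L\to M\to Y$. They span a direct summand of the complement of $E(n)$ in $\hat E(n)$. Hence $t$ provides a graded left inverse of $L\to M$ which vanishes on $\mu(E\circ M)$. By Lemma \ref{split}.1, we have $Y\cong Y_0\oplus L$ for some $Y_0$.

As a graded quiver, $K=\bigoplus_{n\ge2}H(n)\otimes M^{(n)}$, where $H(n):=E(n)\oplus R[n-1]$ is free of countable rank. By Lemma \ref{split}.1 and \ref{split}.2, the complex $K\cong a'\otimes K$ is a direct summand of
$$C\otimes K\cong\bigoplus_{n\ge2}(C\otimes H(n))\otimes M^{(n)}.$$
This is in turn a direct summand of $L$, because $J\otimes J\cong J$. Write $L\cong K\oplus K'$. Since $L$ is isomorphic to a countable direct sum of copies of itself,
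$$L\cong(K\oplus K')\oplus(K\oplus K')\oplus\cdots\cong K\oplus L.$$
We obtain an isomorphism $\theta_1:Y'\cong Y_0\oplus L\oplus K\to Y_0\oplus L\cong Y$ which is the identity on $Y_0$. The difference $\theta_1-\pi$ factors through $L\oplus K$, so it is naturally null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theta}]
We deform $p$ along the homotopy of Lemma \ref{linear}, and use $\Gamma$ to keep control of the cuts. Choose a natural map $h_0:Y'\to Y\subset M$ such that $\theta_1-\pi=dh_0+h_0d_B$ modulo decomposables. By \eqref{Gamma}, after replacing $h_0$ by $(1-d\Gamma)h_0$ we may also assume $kh_0=0$.

Let $\mathbb{I}$ be the DG algebra of cellular cochains on an interval. Then $\mathbb{I}\otimes M$ is a $Q$-category. A map of graded $Q$-categories $Q\circ Y'\to\mathbb{I}\otimes M$ has three components $(p,h,\theta)$, of degrees $0,-1,0$, whose values on $Y'$ are arbitrary. It commutes with the differentials if and only if $p$ and $\theta$ do and $\theta-p=dh+hd$. We take $p$ to be the counit. For $y\in Y'$ we set
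\begin{align*}
h(y)&:=h_0(y)-\Gamma\big(p(y)+dh_0(y)+h(\delta y)\big),\\
\theta(y)&:=p(y)+dh(y)+h(d_By)+h(\delta y).
\end{align*}
This is a recursion on the length of $y$, since $\delta y$ involves only shorter words and $d_B$ does not increase length. By induction $h$ and $\theta$ are natural. We check three properties.

\emph{The map $\theta$ commutes with $d$.} Suppose that $(p,h,\theta)$ commutes with $d$ on the words of length less than $n$. Then it does so on the $Q$-category $X$ which they generate. The equality $\theta=p+dh+hd$ therefore holds on $X$, and by definition it holds on the words of length $n$. Together these span a subcomplex, on which $\theta$ is consequently a chain map. This completes the inductive step.

\emph{The map $\theta$ commutes with the cuts.} On decomposables this is true for every $Q$-functor between objects of $\mathsf{C}$. On generators we need $k\theta(y)=0$. By \eqref{Gamma} we have $kh=0$ on $Y'$, so $kh(d_By)=0$. Hence
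$$k\theta(y)=(k-kd\Gamma)\big(p(y)+dh_0(y)+h(\delta y)\big)=0.$$

\emph{The map $\theta$ is bijective.} The values of $\Gamma$ are decomposable, and so is $h(\delta y)$. Therefore $\theta(y)=\theta_1(y)$ modulo decomposables. Under \eqref{free}, this gives $\theta=(Q\circ\theta_1)(1+\nu)$, where $\nu$ is natural and raises the number of factors in $Y'$. This number is bounded by the weight, so $1+\nu$ is invertible as in $(*)$.
\end{proof}

\subsection{The associator}

Let $\QCat^{nu}:=\QCat$, and let $\QCat^u$ consist of the objects and morphisms which $\Psi$ sends to $\aCat^u$. Define $\DgCat^{\star}$ in the same way. Below, the term \emph{strong monoidal} imposes no condition on units.

\begin{thm}\label{main}
Let $\star\in\{nu,u\}$. The functor $\bt$ preserves $\aCat^{\star}$, and there is a natural strict isomorphism
$$\sigma:(\A\bt\B)\bt\C\to\A\bt(\B\bt\C)$$
satisfying the pentagon identity. Moreover:
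\begin{itemize}
\item[1.] $\Ob(\A\bt\B)=\Ob(\A)\times\Ob(\B)$, and there is a natural strict homotopy isomorphism $\A\bt\B\to U\A\otimes U\B$.
\item[2.] The functors
$$(\aCat^{\star},\bt)\xrightarrow{\ \Phi\ }(\QCat^{\star},\otimes)\xleftarrow{\ \varepsilon^*\ }(\DgCat^{\star},\otimes)$$
are strong monoidal. Each has an inverse up to natural zigzags of homotopy isomorphisms.
\end{itemize}
\end{thm}

\begin{proof}
By Theorems \ref{product} and \ref{theta}, we have isomorphisms
$$\theta_{\A,\B}:=\theta_{\Phi\A\otimes\Phi\B}:\Phi(\A\bt\B)\to\Phi\A\otimes\Phi\B$$
in $\mathsf{C}$. They are natural in $\A$ and $\B$, because $\Phi\F\otimes\Phi\G$ is a morphism of $\mathsf{S}$. Consider the composite
$$\tilde\sigma:\Phi(\A\bt\B)\otimes\Phi\C\xrightarrow{\ \theta_{\A,\B}\otimes1\ }\Phi\A\otimes\Phi\B\otimes\Phi\C\xrightarrow{\ 1\otimes\theta_{\B,\C}^{-1}\ }\Phi\A\otimes\Phi(\B\bt\C),$$
and put $\sigma:=\Psi\tilde\sigma$. Although $\theta_{\A,\B}$ is only a morphism of $\mathsf{C}$, Theorem \ref{product} shows that $\tilde\sigma$ is a morphism of $\mathsf{S}$. Therefore $\theta$ commutes with it:
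$$(1\otimes\theta_{\B,\C})\cdot\theta_{\A,\B\bt\C}\cdot\Phi\sigma=(\theta_{\A,\B}\otimes1)\cdot\theta_{\A\bt\B,\C}.$$
So the isomorphisms $\theta$ identify the image under $\Phi$ of the pentagon for $\bt$ with the pentagon for the tensor product of quivers. The latter commutes, and $\Phi$ is faithful. This proves the pentagon identity, and shows that $\Phi$ is strong monoidal. The functor $\varepsilon^*$ is strong monoidal because $(\varepsilon\otimes\varepsilon)\Delta=\varepsilon$.

The map $\varepsilon$ induces a natural $Q$-functor $\varepsilon:\Phi\A\to\varepsilon^*U\A$. It is a homotopy isomorphism by Lemma \ref{split}.3: filter first by the number of letters, and then filter each quotient by the number of words. The map in item 1 is $\varepsilon\otimes\varepsilon$.

The unit $\A\to\Psi\Phi\A$, followed by $\varepsilon$, is the homotopy isomorphism $\A\to U\A$. So the unit is a homotopy isomorphism, and by the triangle identity so is the counit. Thus $\Psi$ is the required inverse of $\Phi$. An inverse of $\varepsilon^*$ is $U\Psi$, in view of the counit of $U$ and the zigzag $\varepsilon^*U\Psi M\leftarrow\Phi\Psi M\to M$.

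Finally, unitality of categories and functors is invariant under homotopy isomorphisms. It is preserved by the tensor product of $Q$-categories, because $\Delta m^2=m^2\otimes m^2$. Hence everything restricts to $\star=u$.
\end{proof}

By item 1, the theorem also restricts to $\Ain$-algebras.

\section{The obstruction to a unit}

The product just constructed has a natural zigzag of homotopy isomorphisms $\A\bt R\to U\A\leftarrow\A$, and a similar one on the left. We now show that no choice of product can replace these zigzags by compatible maps to $\A$. In this section $\bt$ denotes an arbitrary functor.

\begin{thm}\label{nounit}
Let $\mathsf{K}$ be $\aCat^{\star}$, with $\star\in\{nu,cu,u,su\}$, or its full subcategory of $\Ain$-algebras. Let $\bt:\mathsf{K}\times\mathsf{K}\to\mathsf{K}$ be a functor and let $\I\in\mathsf{K}$. Let $\rho_{\A}:\A\bt\I\to\A$ and $\lambda_{\A}:\I\bt\A\to\A$ be natural transformations which are quasi-isomorphisms on all complexes of morphisms, with $\rho_{\I}=\lambda_{\I}$. Then every composite of four morphisms in $H(\I\bt\I)$ is zero.
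\end{thm}

We will test M1 on two $\Ain$-functors which have the same linear part. We need two lemmas.

\subsection{A test category}

Let $\Lambda=R\langle\alpha,\beta,T\rangle$ be the free unital DG algebra with
$$\deg\alpha=\deg T=0,\qquad\deg\beta=1,\qquad d\alpha=d\beta=0,\qquad dT=\alpha\beta.$$
Put $\A:=\I\otimes\Lambda$. For $n\ge2$, its operation $m^n$ is that of $\I$ tensored with the product of $\Lambda$. This is an object of $\mathsf{K}$. Only the case $\star=cu$ needs a comment. The complex $\Lambda$ is a direct sum of bounded complexes of free modules, so tensoring with it preserves quasi-isomorphisms. Multiplication by a cohomological unit of $\I$ is then invertible and idempotent on $H(\A)$, so it is the identity.

We have the following strict functors in $\mathsf{K}$:
\begin{itemize}
\item the inclusion $i:\I\to\A$;
\item the projection $e_0:\A\to\I$, which kills $\alpha$, $\beta$ and $T$;
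\item the idempotent $\pi_{\alpha}:\A\to\A$, which kills $\alpha$ and $T$ and fixes $\beta$;
\item the idempotent $\pi_{\beta}:\A\to\A$, which kills $\beta$ and $T$ and fixes $\alpha$.
\end{itemize}
The two idempotents commute, and $\pi_{\alpha}i=\pi_{\beta}i=i$.

\begin{lem}\label{test}
There is a morphism $e_1:\A\to\I$ in $\mathsf{K}$, the identity on objects, such that:
\begin{itemize}
\item[1.] $e_s\pi_{\alpha}=e_s\pi_{\beta}=e_0$ and $e_si=\Id$, for $s=0,1$.
\item[2.] The difference $\partial:=e_1-e_0:B\A\to\I[1]$ vanishes on words of length one.
\item[3.] Its component $\partial^2$ is a chain map, and $\partial^2(c\otimes\alpha,c'\otimes\beta)=\pm m^2(c,c')$.
\end{itemize}
\end{lem}

\begin{proof}
For $s=0,1$, let $\epsilon_s:\Lambda\to R$ kill $\alpha,\beta$ and send $T$ to $s$. Let $h:\Lambda\to R$ be $1$ on the monomials $T^j\alpha\beta$, $j\ge0$, and $0$ on all other monomials. Then $hd=\epsilon_1-\epsilon_0$. Put $f:=\Id\otimes\epsilon_1$ and $\eta:=\pm\Id\otimes h$. We deform $f$ along the homotopy $\eta$ in the standard way (cf. \cite[(1h)]{Sei}), by the recursion
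$$e_1[z_1|\dots|z_n]:=f[z_1|\dots|z_n]+\eta b^n(z_1,\dots,z_n)+\pr\,b\,\hat\eta[z_1|\dots|z_n],$$
where
$$\hat\eta[z_1|\dots|z_n]:=\sum_j\pm\hat f[z_1|\dots|z_{j-1}]\cdot[\eta z_j]\cdot\hat e_1[z_{j+1}|\dots|z_n]$$
and the dot is concatenation. By induction on the length, $\hat e_1-\hat f=b\hat\eta+\hat\eta b$, since the two sides have the same coproduct and the same projection. So $e_1$ is an $\Ain$-functor.

We choose the sign of $\eta$ so that $e_1^1=e_0^1$. This gives item 2. Subtracting the functor equations of $e_1$ and $e_0$ in length two shows that $\partial^2$ is a chain map. Its value follows from $h(\alpha)=h(\beta)=0$ and $h(\alpha\beta)=1$. Item 1 follows from $\eta\pi=0$ and $f\pi=e_0$, for $\pi=\pi_{\alpha},\pi_{\beta}$.

Since $e_1^1=e_0^1$, the functor $e_1$ preserves cohomological units. Suppose that $\star=su$ and that some $z_j$ is a strict unit; note that $\eta$ kills it. For $n=2$ the two terms containing $\eta$ cancel. For $n\ge3$ every term vanishes, by induction and strict unitality of $b$. So $e_1$ is strictly unital.
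\end{proof}

\begin{lem}\label{idem}
Let $\pi_1,\dots,\pi_4$ be commuting idempotent $\Ain$-endofunctors of $\PP$ which fix the objects. There is an isomorphism in $\aCat^{nu}$ with source $\PP$ which conjugates all of them to strict functors.
\end{lem}

\begin{proof}
For $S\subset\{1,2,3,4\}$ put $\Pi_S:=\prod_{j\in S}(1-\hat\pi_j)\prod_{j\notin S}\hat\pi_j$. These are orthogonal idempotents of $B\PP$ with sum $1$, and they preserve $\PP[1]$. The map $\psi:=\sum_S\Pi_S\,\pr\,\Pi_S:B\PP\to\PP[1]$ is the identity in length one and satisfies $\psi\hat\pi_j=\pi_j^1\psi$. It defines an automorphism $\hat\psi$ of the graded cocategory $B\PP$, along which we transport the $\Ain$-structure.
\end{proof}

\subsection{Proof of Theorem \ref{nounit}}

\begin{proof}
Put $\omega:=\rho_{\I}=\lambda_{\I}$. Fix objects $X_0,\dots,X_4$ of $\I\bt\I$ and homogeneous cocycles $c_j\in\I(\omega X_{j-1},\omega X_j)$. It suffices to prove that $[c_1][c_2][c_3][c_4]=0$ in $H(\I)$. We also write $X_j$ for the images of these objects under $i\bt\Id$, $\Id\bt i$ and $i\bt i$.

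\emph{Step 1: the interchange law.} Let $\PP$ be the full subcategory of $\A\bt\A$ on the $X_j$. For $s=0,1$ define functors $\PP\to\A$ by
$$p_s:=\rho_{\A}\cdot(\Id\bt e_s),\qquad q_s:=\lambda_{\A}\cdot(e_s\bt\Id).$$
All four send $X_j$ to $\omega X_j$. Functoriality and naturality give $e_sp_{s'}=\omega\cdot(e_s\bt e_{s'})=e_{s'}q_s$. Taking the alternating sum, we get
\begin{align}\label{interchange}
\partial(\hat p_1-\hat p_0)=\partial(\hat q_1-\hat q_0).
\end{align}
In the same way,
\begin{align}\label{slices}
p_1\cdot(\Id\bt i)=\rho_{\A},\qquad p_1\cdot(i\bt\Id)=i\cdot e_1\cdot\lambda_{\A}.
\end{align}

\emph{Step 2: supports.} Consider the commuting idempotents of $\PP$
$$\pi_1:=\pi_{\alpha}\bt\Id,\qquad\pi_2:=\Id\bt\pi_{\alpha},\qquad\pi_3:=\Id\bt\pi_{\beta},\qquad\pi_4:=\pi_{\beta}\bt\Id.$$
The units of $\PP$ play no further role, so by Lemma \ref{idem} we may assume that these functors are strict. We say that an element of $B\PP$ has \emph{support} $S$ if it is killed by $\pi_j$ for $j\in S$ and fixed by $\pi_j$ for $j\notin S$. The support of a word, and of its image under $b^n$, is the union of the supports of its letters.

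By Lemma \ref{test}.1, we have $q_s\pi_1=q_s\pi_4=q_0$ and $p_s\pi_2=p_s\pi_3=p_0$. For a word with support $S$, this implies:
\begin{itemize}
\item[(a)] if $S$ does not contain both $1$ and $4$, then $q_1$ and $q_0$ agree on it;
\item[(b)] if $S$ contains $2$ or $3$, then $\hat p_0$ kills it;
\item[(c)] if $S$ contains exactly one of $2$ and $3$, then $p_1$ kills it.
\end{itemize}

\emph{Step 3: four cocycles.} Choose cocycles $x_j$ from $X_{j-1}$ to $X_j$, with $x_1,x_4$ in $\A\bt\I$ and $x_2,x_3$ in $\I\bt\A$, such that
$$[\rho^1x_1]=[c_1\otimes\alpha],\quad[\lambda^1x_2]=[c_2\otimes\alpha],\quad[\lambda^1x_3]=[c_3\otimes\beta],\quad[\rho^1x_4]=[c_4\otimes\beta]$$
in $H(\A)$. The idempotents $\pi_{\alpha},\pi_{\beta}$ act on $\A\bt\I$ and $\I\bt\A$, compatibly with $\rho$ and $\lambda$. So we may replace $x_1,x_2$ by their images under $(1-\pi_{\alpha}^1)\pi_{\beta}^1$, and $x_3,x_4$ by their images under $(1-\pi_{\beta}^1)\pi_{\alpha}^1$. Let $z_j\in\PP$ be the image of $x_j$ under the linear part of $\Id\bt i$ or $i\bt\Id$. It is a cocycle with support $\{j\}$.

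Since $\alpha\beta$ is a coboundary, so is $m^2(x_2,x_3)$. Hence there is a cocycle of the form
$$v=[x_2|x_3]+[x_{23}]\in B(\I\bt\A).$$
We replace $v$ by $(1-\hat\pi_{\alpha})(1-\hat\pi_{\beta})v$, which changes only $x_{23}$. Its image in $B\PP$ is then a cocycle $v'=[z_2|z_3]+[z_{23}]$, where $z_{23}$ has support $\{2,3\}$. Moreover $e_0\hat\lambda v=e_0\hat\pi_{\alpha}\hat\lambda v=0$. Therefore
$$c:=e_1\hat\lambda v=\partial^2(\lambda^1x_2,\lambda^1x_3)$$
is a cocycle of class $\pm[c_2][c_3]$, by Lemma \ref{test}. By \eqref{slices},
\begin{align}\label{values}
p_1(z_1)=\rho^1x_1,\qquad p_1(v')=c\otimes1,\qquad p_1(z_4)=\rho^1x_4.
\end{align}

\emph{Step 4: evaluation of \eqref{interchange}.} Put $\xi:=[z_1]\cdot v'$ and $\zeta:=(b\xi)\cdot[z_4]$. Since $z_1$ and $v'$ are cocycles,
$$b\xi=[y|z_3]+[y'],\qquad\zeta=[y|z_3|z_4]+[y'|z_4].$$
Here $y=b^2(z_1,z_2)$ has support $\{1,2\}$, and $y'=b^3(z_1,z_2,z_3)+b^2(z_1,z_{23})$ has support $\{1,2,3\}$.

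By (a), $q_1$ and $q_0$ agree on every proper consecutive subword of the two words in $\zeta$. So $(\hat q_1-\hat q_0)\zeta$ has length one, and $\partial$ kills it. By (b), $\hat p_0\zeta=0$. Thus \eqref{interchange} gives $\partial\hat p_1\zeta=0$.

By (c), in computing $\hat p_1$ we may discard all splittings which separate the index $2$ from the index $3$. Hence, modulo words of length one,
$$\hat p_1\xi=[p_1(z_1)\,|\,p_1(v')],\qquad\hat p_1\zeta=[p_1(b\xi)\,|\,p_1(z_4)].$$
By the first formula and \eqref{values}, the element $p_1(b\xi)=\pr\,b\,\hat p_1\xi$ is equal to $b^2(\rho^1x_1,c\otimes1)$ plus a coboundary. So it is a cocycle cohomologous to $\pm m^2(c_1,c)\otimes\alpha$. By the second formula,
$$0=\partial\hat p_1\zeta=\partial^2\big(p_1(b\xi),\rho^1x_4\big).$$
By Lemma \ref{test}.3, the class of the right-hand side is $\pm[c_1][c_2][c_3][c_4]$.
\end{proof}

\begin{cor}\label{nomonoidal}
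Let $\I$ be the unit of a monoidal structure on $\mathsf{K}$. Then all composites of four morphisms in $H(\I)$ vanish. If $\star\neq nu$, then all complexes of morphisms of $\I$ are acyclic. In particular, if $R\neq0$, no monoidal structure on $\mathsf{K}$ has a unit quasi-equivalent to $R$.
\end{cor}

\begin{proof}
In a monoidal category $\rho_{\I}=\lambda_{\I}$ \cite{Kel}, and this map is an isomorphism $\I\bt\I\cong\I$. So Theorem \ref{nounit} applies. If $H(\I)$ has identities, each of them is its own fourth power, hence zero.
\end{proof}

\begin{rem}
Acyclic units do occur. The cartesian product is a monoidal structure on $\mathsf{K}$, and its unit is the zero algebra.
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{W}]
We use a conical variant of the Boardman--Vogt construction. Suppose that $F(j)$ has been defined for $j<n$, together with $d$, $\varepsilon$ and $\Delta$ on the free operad which these modules generate. Let $\Dec(n)$ be the arity $n$ part of that operad; thus $\Dec(2)=0$. Put
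$$F(n):=Rc_n\oplus\kappa\Dec(n),\qquad W(n):=\Dec(n)\oplus F(n),$$
where $\kappa$ is a symbol of degree $-1$. Let $\chi$ be the coefficient of $c_n$. For $x\in\Dec(n)$ define
\begin{align*}
dc_n&:=0,&\varepsilon(c_n)&:=1,&\Delta c_n&:=c_n\otimes c_n,\\
d\kappa x&:=x-\varepsilon(x)c_n-\kappa dx,&\varepsilon(\kappa x)&:=0,&\Delta\kappa x&:=c_n\otimes\kappa x+(\kappa\otimes1)\Delta x.
\end{align*}
Extend $\kappa$ by zero on $F(n)$. Then $d^2=0$ and $d\kappa+\kappa d=1-c_n\varepsilon$, which gives item 1. Item 3 holds because $\Delta x\in\Dec(n)\otimes\Dec(n)$. Using $(\varepsilon\otimes1)\Delta x=x$, we compute
\begin{align*}
d\Delta\kappa x&=c_n\otimes\big(x-\varepsilon(x)c_n-\kappa dx\big)+\Delta x-c_n\otimes x-(\kappa\otimes1)\Delta dx=\Delta d\kappa x.
\end{align*}
The counit identities on $\kappa x$ follow from those on $x$. Finally, both iterates of $\Delta$ send $\kappa x$ to
$$c_n\otimes c_n\otimes\kappa x+c_n\otimes(\kappa\otimes1)\Delta x+(\kappa\otimes1\otimes1)(\Delta\otimes1)\Delta x.$$
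These identities on generators extend to the free operad. This proves item 2 and completes the induction.
\end{proof}

\end{document}
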